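# A Bound on the Mediator Mass in the Higgs Portal to Fermion Dark Matter, for Any Number of Doublets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scans of minimal models indicate that thermal fermion dark matter (DM) with a Higgs portal needs light mediators. We derive an inequality to this effect for a Majorana singlet coupled to any number of fermion doublets. Let $m\ge200$ GeV be the DM mass, $M$ the lightest charged mediator mass, and $y\le3$ the total Yukawa coupling. For couplings that preserve CP and custodial symmetry, the relic density and the LZ limit imply $M<1.5\,m$ or $M<0.42\max(y^2,1)$ TeV. This holds at tree level, to all orders in singlet–doublet mixing, and includes all blind spots. The second alternative does occur: two doublets give a thermal relic without co-annihilation and with vanishing Higgs and $Z$ couplings. For arbitrary complex couplings we obtain, at leading order in electroweak symmetry breaking, an asymptotically sharp inequality that links direct detection, indirect detection and $M$.

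## I. Introduction

A gauge-singlet fermion $\chi$ first couples to the Higgs doublet at dimension five,

$$
\mathcal L_{\rm EFT}=\frac{\kappa_1}{\Lambda}\,\bar\chi\chi\,H^\dagger H+\frac{i\kappa_5}{\Lambda}\,\bar\chi\gamma_5\chi\,H^\dagger H .\tag{1}
$$

The only fermions that generate these operators at tree level are doublets with hypercharge $\pm1/2$. Their charged components can be pair-produced at colliders, so it matters how heavy they can be.

Freitas, Westhoff and Zupan [1] studied this question numerically in three minimal completions of Eq. (1). They concluded that the mediators are usually close in mass to the DM, and that future colliders are needed for DM above about 200 GeV.

The model with one singlet and one doublet has since been mapped in detail [2–4]. These studies include its direct detection blind spots [3,5], their loop corrections [6], and CP violation [7]. The scans of Ref. [8], which use the LZ data [9], found no viable point without co-annihilation. There the Higgs and $Z$ blind spots coincide only for doublet-like DM. The CP-conserving Higgs resonance region is now excluded [10]. Pairs of larger multiplets are treated in Ref. [11], and unitarity bounds for specific mediator sectors in Ref. [12].

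All these results assume a fixed field content. With several doublets, the contributions to nucleon scattering can cancel while annihilation survives, and a scan cannot cover every such model. We are not aware of an earlier bound on doublet mediators that is uniform in their number and allows for these cancellations.

Our method is to treat the doublet admixtures of the DM as a positive weight on the mediator spectrum. Direct detection fixes its first moment, and the total Yukawa coupling fixes its second. The annihilation amplitudes are linear in the weight, so they can be bounded by the classical reduction of moment problems to two-point weights [13].

In Sec. II we define the models. Sec. III gives the annihilation rates, and Sec. IV the sum rules that connect them to direct detection. The bounds are derived in Sec. V. The Appendix treats departures from the blind spot.

## II. The models

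The $\mathbb Z_2$-odd sector consists of a Majorana singlet $\chi_S$ and $N$ vector-like doublets. We write $H^\dagger H=\phi_a\phi_a/2$, with $a=1,\dots,4$, $\phi_4=v+h$ and $v=246$ GeV. Each doublet is likewise written as four Majorana fields $\psi_{ia}$.

### A. Symmetric couplings

We first impose CP and custodial symmetry, as Ref. [1] does for $N=1$:

$$
\mathcal L\supset-\tfrac12 m_S\bar\chi_S\chi_S-\sum_{i=1}^N\Big(\tfrac12\mu_i\bar\psi_{ia}\psi_{ia}+y_i\,\phi_a\bar\psi_{ia}\chi_S\Big).\tag{2}
$$

The parameters are real and the $\mu_i$ may have either sign. We define

$$
y^2=\sum_iy_i^2,\qquad M=\min_i|\mu_i| .
$$

The fields $\psi_{i1},\psi_{i2},\psi_{i3}$ do not mix, so $M$ is the lightest charged mass. The gauge interactions of $\psi_{i4}$ are $i(m_B/v)B_\mu\bar\psi_{ia}\gamma^\mu\psi_{i4}$, with $B=W^1,W^2,Z$ for $a=1,2,3$.

In the basis $(\chi_S,\psi_{i4})$ the mass matrix is $\mathcal M={\rm diag}(m_S,\mu_i)+v\mathcal Y$, where $\mathcal Y_{Si}=\mathcal Y_{iS}=y_i$. Its eigenvalues interlace the $\mu_i$, so at most one lies in $(-M,M)$. We take this state to be the DM, $\chi$, and choose signs so that its mass $m$ is positive. All other eigenvalues obey $|\lambda_n|\ge M$.

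With $d_i=\mu_i-m$, the DM eigenvector is $\sqrt{Z_S}\,(1,-vy_i/d_i)$, where $Z_S$ is the singlet fraction. Its doublet fractions define the weight

$$
\rho_i=\frac{Z_Sv^2y_i^2}{d_i^2},\qquad \langle f\rangle=\sum_i\rho_if(\mu_i).\tag{3}
$$

The Higgs boson couples $\chi$ to the other eigenstates $\chi_n$. For these we define a second weight, located at $\mu=\lambda_n$:

$$
\rho_n'=\frac{v^2(\chi_n^T\mathcal Y\chi)^2}{(\lambda_n-m)^2}.\tag{4}
$$

Its averages are denoted $\langle f\rangle'$. Throughout, $d=\mu-m$.

### B. General couplings

In general we take positive doublet masses $M_i\ge M$ and the Yukawa terms

$$
\mathcal L\supset-\sum_i\phi_a\bar\psi_{ib}\big[(\alpha_i\delta_{ba}+\beta_iJ_{ba})P_L+(\alpha_i^*\delta_{ba}+\beta_i^*J_{ba})P_R\big]\chi_S .\tag{5}
$$

Here $J$ is the real antisymmetric hypercharge generator, with $J^2=-1$. The two usual Yukawa couplings are $\alpha_i\pm i\beta_i$. We will need the combinations

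$$
w_i=|\alpha_i|^2+|\beta_i|^2,\qquad z_i=\alpha_i^2+\beta_i^2,\qquad r_i=2\,{\rm Im}(\alpha_i^*\beta_i).
$$

They satisfy $|z_i|^2+r_i^2=w_i^2$, and now $y^2=\sum_iw_i$. We return to this case in Sec. V E.

## III. Thermal relic density

We work at tree level and write $\sigma v_{\rm rel}=a+b\,v_{\rm rel}^2$, keeping the $S$ and $P$ waves each at leading order in velocity. Standard freeze-out [14] requires

$$
a+3b/x_f=\sigma_{\rm th},\qquad x_f=25,\qquad \sigma_{\rm th}=1.8\times10^{-9}\ {\rm GeV}^{-2}.\tag{6}
$$

We adopt these values, which are accurate to about 10%. For $M\ge1.5\,m$ the Boltzmann factor of a mediator is below $e^{-12.5}$, and we neglect co-annihilation. In convenient units, Eq. (6) reads

$$
R\equiv800\pi v^4\,(a+3b/x_f)=(128.7\ {\rm GeV})^2.\tag{7}
$$

In the model (2) there is no $\chi\chi Z$ coupling, and no state couples to both $\chi Z$ and $\chi h$. The final states are therefore $W^1W^1$, $W^2W^2$, $ZZ$, $hh$, and fermion pairs from Higgs exchange. We denote the Higgs coupling by $\mathcal L\supset-\frac12g_hh\bar\chi\chi$.

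The amplitudes are of the familiar neutralino type [15]. We derive them in a form suited to our bounds. Let $\mathbf p$ be the DM momentum and $\mathbf k=k\mathbf n$ the momentum of a final boson $B$. Define

$$
V=m_B^2,\qquad k^2=m^2-V,\qquad D=\mu^2+k^2 .
$$

The exchanged fermion has momentum $\ell=(0,\mathbf p\mp\mathbf k)$ and propagator denominator $D\mp2\mathbf p\cdot\mathbf k$.

In the Dirac representation, to first order in $\mathbf p$, the bilinear $\bar v\Gamma u$ equals $-2m$ times the two-component matrix element of

$$
\Gamma_{21}+\frac{\boldsymbol\sigma\cdot\mathbf p\,\Gamma_{11}+\Gamma_{22}\,\boldsymbol\sigma\cdot\mathbf p}{2m}.
$$

We write the sum of all diagrams in this form as $t_0+\boldsymbol\sigma\cdot\mathbf t$. For two identical bosons, after averaging over angles,

$$
\sigma v_{\rm rel}=\frac{k}{32\pi m}\sum_{\rm pol}\big(|t_0|^2+|\mathbf t|^2\big).\tag{8}
$$

*a. Gauge bosons.* Take $\Gamma=(\gamma\cdot\epsilon_2)(\gamma\cdot\ell+\mu)(\gamma\cdot\epsilon_1)$ and add the crossed diagram. Each doublet contributes $V\rho_i/v^2$ times

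$$
\begin{aligned}
t_0&=\frac{2i}{D}(\boldsymbol\epsilon_2\times\mathbf k)\cdot\boldsymbol\epsilon_1,\\
\mathbf t&=\frac2D\Big[-\mathbf s(\mathbf p)-\epsilon_1^0\epsilon_2^0\,\mathbf p+\frac\mu m(\epsilon_1\cdot\epsilon_2)\mathbf p-\frac{(\mathbf k\times\mathbf c)\times\mathbf p}{m}\Big]
+\frac{4\,\mathbf p\cdot\mathbf k}{D^2}\Big[\mu\mathbf c+\mathbf s(\mathbf k)+\epsilon_1^0\epsilon_2^0\,\mathbf k\Big].
\end{aligned}\tag{9}
$$

Here $\epsilon_1\cdot\epsilon_2$ is the Minkowski product, and

$$
\mathbf c=\epsilon_1^0\boldsymbol\epsilon_2-\epsilon_2^0\boldsymbol\epsilon_1,\qquad
\mathbf s(\mathbf x)=(\boldsymbol\epsilon_2\cdot\mathbf x)\boldsymbol\epsilon_1+(\boldsymbol\epsilon_1\cdot\mathbf x)\boldsymbol\epsilon_2-(\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2)\mathbf x .
$$

Higgs exchange has the same structure as the term $\mu\,\epsilon_1\cdot\epsilon_2$. The full amplitude then depends on five averages:

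$$
\begin{gathered}
F=\Big\langle\frac1D\Big\rangle,\qquad G=\Big\langle\frac1{D^2}\Big\rangle,\qquad X=\Big\langle\frac dD\Big\rangle+\frac{g_hv}{4m^2-m_h^2},\\
K=\Big\langle\frac{(md+V)^2}{D^2}\Big\rangle,\qquad L=\Big\langle\frac{2m^2\mu d-Vd^2+V^2}{D^2}\Big\rangle .
\end{gathered}\tag{10}
$$

The longitudinal polarizations are $(k,\pm m\mathbf n)/m_B$. Set $p_n=\mathbf p\cdot\mathbf n$, $\xi=(2m^2-V)X$ and $\eta=2mK$. Up to the common factor $V/v^2$,

$$
\begin{aligned}
\mathbf t_{LL}&=\frac{2}{mV}\,(\xi\,\mathbf p+\eta\,p_n\mathbf n),\\
\mathbf t_{LT}&=-\frac{2}{m\,m_B}\big[VF(\boldsymbol\epsilon\cdot\mathbf p)\,\mathbf n+L\,p_n\boldsymbol\epsilon\big],\\
\mathbf t_{TT}&=-2F\big[(\boldsymbol\epsilon_2\cdot\mathbf p)\boldsymbol\epsilon_1+(\boldsymbol\epsilon_1\cdot\mathbf p)\boldsymbol\epsilon_2\big]-\frac2m(\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2)\big[X\mathbf p+2mk^2G\,p_n\mathbf n\big].
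\end{aligned}\tag{11}
$$

We insert these in Eq. (8) with $|\mathbf p|=mv_{\rm rel}/2$. Each of $W^1,W^2,Z$ contributes to $R$ the amount

$$
\begin{aligned}
R_B=\frac km\Big\{&200\,k^2V^2F^2+P(\xi,\eta)+4V(L^2+V^2F^2)\\
&+2V^2\big[(2mF+X)^2+X^2+(X+2mk^2G)^2+2m^2F^2\big]\Big\},
\end{aligned}\tag{12}
$$

where $P(\xi,\eta)=3\xi^2+2\xi\eta+\eta^2$. The first term is the $S$ wave.

*b. Higgs bosons.* For $\Gamma=\gamma\cdot\ell+\mu$, the exchanged state contributes its squared coupling times

$$
\mathbf t=\frac{2(\mu+m)}{mD}\,\mathbf p-\frac{4(\mathbf p\cdot\mathbf k)}{D^2}\,\mathbf k .\tag{13}
$$

Using $(\mu+m)/D=1/d-(m^2+k^2)/(dD)$, we find

$$
R_h=\frac kmP(\xi',\eta'),\qquad
\xi'=(2m^2-m_h^2)\Big\langle\frac dD\Big\rangle'-\langle d\rangle',\qquad
\eta'=2mk^2\Big\langle\frac{d^2}{D^2}\Big\rangle'.\tag{14}
$$

The exchange of $h$ or of $\chi$ itself, and the fermion channels, vanish for $g_h=0$. They are included in the Appendix.

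These formulae pass three checks. For $\mu=m$, Eq. (9) vanishes when $\epsilon_1$ is replaced by the boson momentum. For $\mu=m$ and $m_B\to0$, Eq. (12) gives the positronium ratio $b/a=7/12$ of the $P$- and $S$-wave two-photon rates [16]. For $m_B\to0$ and $g_h=0$, the longitudinal rate takes the scalar form (14), as Goldstone equivalence requires.

## IV. Direct detection

Let $T_0=\langle1\rangle$ and $T_2=\langle d^2\rangle$. Eq. (3) and $g_h=\chi^T\mathcal Y\chi$ give the exact sum rules

$$
T_0=1-Z_S,\qquad \langle d\rangle=-\tfrac12g_hv,\qquad T_2=(1-T_0)\,y^2v^2 .\tag{15}
$$

The primed weight obeys similar relations. Let $\hat e$ be the singlet unit vector and $\delta=m-m_S$. The eigenvalue equation gives

$$
Z_S\delta=-\langle d\rangle,\qquad v\mathcal Y\chi=\sqrt{Z_S}\,(\mathcal M-m+2\delta)\,\hat e .
$$

Including the state $\chi$, the overlaps $o_n=(\chi_n\cdot\hat e)^2$ have zeroth, first and second moments $1$, $-\delta$ and $\delta^2+y^2v^2$ in the variable $\lambda_n-m$. The overlap of $\chi$ is $Z_S$. Therefore

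$$
T_2'=T_2+Z_S\delta^2(1-4Z_S),\qquad
\langle d\rangle'=Z_S\delta\Big[3-4Z_S+4\delta\sum_{n\ne\chi}\frac{o_n}{\lambda_n-m}\Big].\tag{16}
$$

At the blind spot $g_h=0$, both weights have zero first moment and the same $T_2$. For $N=1$ this would require $y=0$. For $N\ge2$ it can be arranged whenever masses of both signs occur.

With the nucleon form factor $f_N=0.30$, Higgs exchange gives $\sigma_{\rm SI}=5.8\times10^{-43}g_h^2\ {\rm cm}^2$. For $m\ge200$ GeV we represent the LZ limit [9] by the rounded linear envelope $\sigma_{\rm SI}<4\times10^{-47}(m/{\rm TeV})\ {\rm cm}^2$. Then

$$
\Delta\equiv|\langle d\rangle|<1.03\,\sqrt{m/{\rm TeV}}\ {\rm GeV}.\tag{17}
$$

## V. Results and collider bounds

### A. Moment inequalities

Consider any positive weight on $|\mu|\ge M>m$ with $\langle d\rangle=0$. We call such a weight balanced. Let $0\le k\le m$ and $0\le V\le0.29\,m^2$ be independent parameters, and set $\mathcal D=M^2+k^2$. With $X=\langle d/D\rangle$, we claim that

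$$
(M^2-m^2)\,T_0\le T_2,\tag{18}
$$

$$
|X|\le\frac{T_2}{2\mathcal D(M+\sqrt{\mathcal D})},\tag{19}
$$

$$
K+\frac{2m^2}{\sqrt{\mathcal D}}\max(X,0)\le\frac{m^2T_2+V^2T_0}{\mathcal D^2}.\tag{20}
$$

Eq. (18) is the statement $\langle\mu^2-M^2\rangle\ge0$. Eq. (20) without its second term follows from $D\ge\mathcal D$.

For the rest, note that a balanced weight is a sum of balanced pairs. To each $i,j$ with $d_i>0>d_j$, assign $\rho_i\rho_j|d_j|/\Pi$ at $\mu_i$ and $\rho_i\rho_jd_i/\Pi$ at $\mu_j$, where $\Pi=\sum_{d_i>0}\rho_id_i$. All averages are additive, so it suffices to treat one pair.

Put the pair at $\mu=M_1$ and $\mu=-M_2$. Write $d_1=M_1-m$ and $\bar d_2=M_2+m$, so that $\rho_1d_1=\rho_2\bar d_2$. Then

$$
X=\rho_2\bar d_2\Big(\frac1{D_1}-\frac1{D_2}\Big)=T_2\,\frac{M_2-M_1}{D_1D_2}.\tag{21}
$$

Let $M_<$ be the smaller mass, $D_<$ its denominator, and $s=|M_2-M_1|$. Eq. (19) follows from

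$$
\frac{s}{s^2+2M_<s+D_<}\le\frac1{2(M_<+\sqrt{D_<})}.
$$

For $X>0$ we use the identity

$$
K=\frac{m^2T_2+V^2T_0}{D_1^2}-X\,\frac{(m\bar d_2-V)^2}{\bar d_2}\Big(\frac1{D_1}+\frac1{D_2}\Big).
$$

The last bracket is at least $2/\sqrt{D_1D_2}$. Since $2V\le(2-\sqrt2)m^2$, we also have

$$
\frac{(m\bar d_2-V)^2}{\bar d_2}\ge m^2\Big(M_2+m-\frac{2V}m\Big)\ge m^2\sqrt{D_2}.
$$

Thus $K\sqrt{D_1}+2m^2X\le(m^2T_2+V^2T_0)/D_1^{3/2}$. Replacing $D_1$ by $\mathcal D$ proves Eq. (20).

Eqs. (19) and (20) control $P$. Define

$$
x=\frac{m^2T_2}{\mathcal D(M+\sqrt{\mathcal D})},\qquad e=\frac{m^3T_2}{\mathcal D^2},\qquad \bar\eta=2e+\frac{2mV^2T_0}{\mathcal D^2}.
$$

Then $|\xi|\le x$ and $0\le\eta\le\bar\eta$. For $\xi>0$ we have in addition $\eta\le\bar\eta-e\,\xi/x$, because $2mx/\sqrt{\mathcal D}\ge e$.

The convex function $P$ is largest at a vertex of this polygon. At the vertex $(-x,\bar\eta)$ it is at most $\max(3x^2,\bar\eta^2)$. Hence

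$$
P(\xi,\eta)\le\max\{\bar\eta^2,\ P(x,\bar\eta-e)\}.\tag{22}
$$

### B. Upper bound on the annihilation rate

For each $B\in\{W^1,W^2,Z,h\}$, let $\mathcal D_B=M^2+m^2-m_B^2$ and

$$
x_B=\frac{m^2(1-\tau)y^2v^2}{\mathcal D_B(M+\sqrt{\mathcal D_B})},\qquad
e_B=\frac{m^3(1-\tau)y^2v^2}{\mathcal D_B^2},\qquad
f_B=\frac{m\,m_B^2\,\tau}{\mathcal D_B}.
$$

With $\theta=y^2v^2/(y^2v^2+M^2-m^2)$, define

$$
\bar R=\max_{\tau\in\{0,\theta\}}\Big\{\sum_B\big(3.2x_B^2+2.2x_Be_B+1.2e_B^2\big)+\sum_{B\ne h}\Big(17\frac{m_B^2}{m^2}e_B^2+220f_B^2\Big)\Big\}.\tag{23}
$$

**Bound 1.** *In the model (2) with any $N$, let $m\ge200$ GeV and $M\ge1.5\,m$. If $g_h=0$, then $R\le\bar R$. If instead $y\le3$ and Eq. (17) holds, then*

$$
\sqrt R\le\sqrt{\bar R}+10\,\Delta .\tag{24}
$$

We prove the first statement here and the second in the Appendix.

Set $\tau=T_0$. Eqs. (15) and (18) give $0\le\tau\le\theta$. For the gauge bosons,

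$$
V\le0.208\,m^2,\qquad \mathcal D\ge3.04\,m^2,\qquad V^2T_0\le0.035\,m^2T_2 .
$$

We drop the factor $k/m\le1$ and bound the terms of Eq. (12) in turn.

- **Longitudinal term.** We have $\bar\eta\le2.07e$ and $x/e\ge\sqrt{\mathcal D}/2m\ge0.84$. Eq. (22) then gives $P\le3x^2+2.14xe+1.15e^2$.
- **Mixed term.** The numerator in $L$ is positive, and its average is $(2m^2-V)T_2+V^2T_0$. Thus $4VL^2\le16.6\,Ve^2/m^2$. Also $4V^3F^2\le0.84f^2$.
- **Transverse $P$ wave.** Use $mVF\le f$, $V|X|\le0.104x$ and $2k^2G\le0.66F$. This term is at most $12.9f^2+1.11fx+0.07x^2\le16f^2+0.18x^2$.
- **$S$ wave.** This term is at most $200f^2$.

For $hh$, Eq. (16) shows that the primed weight is balanced and has the same $T_2$. We apply Eq. (22) with $V=0$ and $k^2=m^2-m_h^2$. Since $\mathcal D_h\ge2.85\,m^2$, this gives $R_h\le3x^2+2xe+e^2$.

The sum of all terms is at most the braces in Eq. (23). That expression is convex in $\tau$, so its maximum lies at $\tau=0$ or $\tau=\theta$. This proves $R\le\bar R$.

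### C. The mediator mass

**Bound 2.** *In the model (2) with any $N$ and $y\le3$, let DM of mass $200\ {\rm GeV}\le m\le100$ TeV satisfy Eqs. (7) and (17). Then*

$$
M<1.5\,m\qquad\text{or}\qquad M<0.42\,\max(y^2,1)\ {\rm TeV}.\tag{25}
$$

*For $y\le2/3$ only the first alternative is possible.*

The upper limit on $m$ is roughly the unitarity limit for a thermal relic [17].

The proof uses four monotonicity properties of $\bar R$. They hold term by term at fixed $\tau$, and the range $[0,\theta]$ changes in the same direction.

1. $\bar R$ increases with $y$.
2. At fixed $M$, it increases with $m$, because $\mathcal D_B>2m^2$.
3. On the line $M=1.5\,m$, the product $m^2\bar R$ decreases with $m$.
4. On that line, $\bar R$ decreases with $y$ at fixed $m/y^2$.

We also need three values of Eq. (23). We use $m_W=80.4$, $m_Z=91.2$ and $m_h=125.1$ GeV.

| $y$ | $m$ [GeV] | $M$ [GeV] | maximum at | $\sqrt{\bar R}$ [GeV] |
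|---|---|---|---|---|
| 2/3 | 200 | 300 | $\tau=\theta$ | 118.1 |
| 1 | 280 | 420 | $\tau=0$ | 119.6 |
| 1.5 | 630 | 945 | $\tau=0$ | 107.0 |

In the second row, for example, $WW$, $ZZ$ and $hh$ contribute 7156, 3858 and 3287 GeV$^2$.

Suppose both alternatives in Eq. (25) fail. By property 1 we may take $y\ge1$. By property 2 we may replace $m$ by $m_*=M/1.5$, and $m_*\ge m_0\equiv280\,y^2$ GeV. Property 3 and Eq. (24) then give

$$
\sqrt R\le\sqrt{\bar R(m_0)}\,\frac{m_0}{m_*}+10.3\,\sqrt{\min(m_*/{\rm TeV},100)}\ {\rm GeV}.
$$

The right side is largest at $m_*=m_0$ or at $m_*=100$ TeV. At 100 TeV it is below 107 GeV. At $m_0$, property 4 and the table bound it by

$$
\begin{aligned}
119.6+8.2&=127.8\ {\rm GeV}\qquad(1\le y\le1.5),\\
107.0+16.4&=123.4\ {\rm GeV}\qquad(1.5\le y\le3).
\end{aligned}
$$

All three values fall short of the 128.7 GeV required by Eq. (7), which proves Eq. (25). For $y\le2/3$, the same argument with $m_0=200$ GeV gives $118.1+4.6<128.7$.

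A 10% change in $\sigma_{\rm th}$ shifts the coefficient 0.42 by about 5%.

Pair production of the charged mediator is fixed by its gauge charges. Unless the spectrum is compressed, Eq. (25) puts it within the kinematic reach of a lepton collider with $\sqrt s=1$ TeV for $y\le1$. The corresponding energies are 3 TeV for $y\le1.8$ and 10 TeV for $y\le3$.

### D. Two doublets without co-annihilation

The second alternative in Eq. (25) is realized already for $N=2$. Choose

$$
\mu_1=M_1,\qquad \mu_2=-M_2,\qquad \frac{y_1^2}{y_2^2}=\frac{M_1-m}{M_2+m},\qquad m_S=m .
$$

Then $g_h=0$, and the $Z$ coupling vanishes by custodial symmetry. The singlet fraction is $Z_S=d_1\bar d_2/(d_1\bar d_2+y^2v^2)$.

The other two eigenvalues of $\mathcal M$ are $M_1+s$ and $-(M_2+s)$, where $s>0$ solves $(d_1+s)(\bar d_2+s)=d_1\bar d_2+y^2v^2$. Eqs. (12) and (14) give the following points, with masses in GeV and rates in $10^3$ GeV$^2$.

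| $y$ | $m$ | $M_1$ | $M_2$ | $Z_S$ | $R_{WW}$ | $R_{ZZ}$ | $R_h$ | $\sqrt R$ [GeV] | limit (25) on $M$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 220 | 330 | 330 | 0.50 | 9.96 | 7.40 | 0.09 | 132 | 420 |
| 2 | 400 | 600 | 1200 | 0.57 | 10.02 | 5.58 | 1.54 | 131 | 1680 |
| 3 | 1300 | 1950 | 3900 | 0.86 | 8.96 | 4.49 | 3.63 | 131 | 3780 |

Each rate slightly exceeds Eq. (7), so a slightly smaller $y$ gives the observed density. The need for co-annihilation found in Refs. [1,8] is thus a feature of having one doublet. The examples also show that Eq. (25) cannot be improved by more than a factor of about 1.3 at $y=1$, 2.8 at $y=2$, or 2 at $y=3$.

These points require $y_1/y_2$ to be tuned at the percent level. We have not confronted them with LHC or gamma-ray data, which may already test the lightest one. For the larger couplings, vacuum stability calls for further states not far above $M$.

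### E. General couplings

We now allow the arbitrary couplings of Eq. (5). We work at leading order in $y^2v^2/(M-m)^2$ and in $m_t^2/m^2$. The $P$-wave final states are then the four massless scalars $\phi_a$.

Give the masses $\mu=\pm M_i$ the squared couplings $\nu=(w_i\pm{\rm Re}\,z_i)/2\ge0$, and define $\rho=v^2\nu/d^2$. Then

$$
T_2=y^2v^2,\qquad \langle d\rangle=-\tfrac12g_hv .
$$

The $Z$ coupling is $(g/4c_W)\,\zeta\,Z_\mu\bar\chi\gamma^\mu\gamma_5\chi$, with

$$
|\zeta|=v^2\Big|\sum_i\frac{r_i}{M_i^2-m^2}\Big|,\qquad \sigma^n_{\rm SD}\simeq3.1\times10^{-38}\zeta^2\ {\rm cm}^2 .
$$

For $\chi\chi\to\phi_a\phi_b$, the numerator of the exchange diagram is, up to the signs of the $\gamma_5$ terms,

$$
\delta_{ab}\big[w_i\,\gamma\cdot\ell+M_i({\rm Re}\,z_i+i\gamma_5\,{\rm Im}\,z_i)\big]+iJ_{ab}\,r_i\,(\gamma\cdot\ell)\gamma_5 .
$$

The term with ${\rm Im}\,z_i$ contributes only to the $S$ wave. The rest of the $\delta_{ab}$ term reproduces Eq. (13). The last term gives $\mathbf t=J_{ab}\,C\,\mathbf n\times\mathbf p/m$ up to a sign, and does not interfere with the others. Hence

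$$
32\pi b=\frac{4}{3v^4}P(\xi',\eta')+\frac23C^2,\qquad C=\sum_i\frac{2m\,r_i}{M_i^2+m^2}.\tag{26}
$$

Here $\xi'$ and $\eta'$ are those of Eq. (14), evaluated with $m_h=0$ and the weight $\rho$.

Let $\mathcal D=M^2+m^2$, and define $\Phi$ by

$$
\begin{gathered}
\Phi^2=\tfrac43P(\hat x,\hat e)+\tfrac23\hat c^2,\\
\hat x=\frac{m^2}{\mathcal D(M+\sqrt{\mathcal D})},\qquad \hat e=\frac{m^3}{\mathcal D^2},\qquad
\hat c=\frac{4m^3}{\mathcal D\big(\sqrt{\mathcal D}+\sqrt{2(M^2-m^2)}\big)^2}.
\end{gathered}
$$

**Bound 3.** *At this order, for any $N$, any complex couplings and any $M>m$,*

$$
\sqrt{32\pi b}\le y^2\Phi+\frac{|g_h|}v+\sqrt{\frac83}\,\frac{m|\zeta|}{v^2}.\tag{27}
$$

To prove it, split $\rho$ into a balanced part and a remainder. The remainder is a fraction of the weight on the side of $d=0$ that dominates $\langle d\rangle$, so that $\sum\rho|d|=|g_h|v/2$ for this part.

For the balanced part, $\hat x/\hat e\ge2/(1+\sqrt2)$. Eq. (22) then gives $P\le y^4v^4P(\hat x,\hat e)$.

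In the remainder, consider a point with $\rho|d|=1$ and put $\omega=(m^2+k^2)/D\le1$. It contributes $|\xi'|=1-\omega$ and $\eta'\le\omega$, since $m|d|\le D$. Therefore

$$
\sqrt P\le\sqrt3\,|\xi'|+\eta'\le\sqrt3\tag{28}
$$

per unit of $\rho|d|$. This produces the term $|g_h|/v$.

Split the $r_i$ in the same way, now with respect to $\sum_ir_i/E_i$, where $E_i=M_i^2-m^2$. The remainder contributes at most $2m|\zeta|/v^2$ to $|C|$. A balanced pair with $E_2\ge E_1$ and $D_j=M_j^2+m^2$ contributes

$$
|C|=(|r_1|+|r_2|)\,\frac{4m^3s}{D_1(D_1+s)(2E_1+s)}\le(|r_1|+|r_2|)\,\hat c,\qquad s=E_2-E_1 .
$$

Finally, $\sum_i|r_i|\le y^2$. The triangle inequality for the norm (26) gives Eq. (27).

In the absence of co-annihilation, we can combine Eq. (27) with Eq. (6). With $\Lambda_0=(32\pi x_f\sigma_{\rm th}/3)^{-1/2}=0.81$ TeV, this gives

$$
\sqrt{1-\frac{a}{\sigma_{\rm th}}}\le y^2\Lambda_0\Phi+\sqrt{\frac{\sigma_{\rm SI}}{5.3\times10^{-44}\,{\rm cm}^2}}+\frac m{\rm TeV}\sqrt{\frac{\sigma^n_{\rm SD}}{6.4\times10^{-41}\,{\rm cm}^2}} .\tag{29}
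$$

Here $a$ is the annihilation rate today. The three kinds of search therefore cannot all be evaded. If $a$, $\sigma_{\rm SI}$ and $\sigma^n_{\rm SD}$ are negligible, then $y^2\Lambda_0\Phi\ge1$.

At $M=1.5\,m$ this condition reads $M\le0.34\,y^2$ TeV. For $M\gg m$ we have $\Phi\to m^2/M^3$, so that

$$
M^3\le y^2m^2\times0.81\ {\rm TeV}.\tag{30}
$$

The coefficient in this limit is optimal. The pair $M_1=M$, $M_2=M+\sqrt{\mathcal D}$ saturates Eq. (19), and the terms $\hat e$ and $\hat c$ are suppressed by $m/M$.

## VI. Conclusions

For a Majorana singlet with doublet mediators, adding more doublets does not allow the mediators to decouple. With CP and custodial symmetry, $m\ge200$ GeV and $y\le3$, either the lightest charged state is within 50% of the DM mass or it lies below $0.42\max(y^2,1)$ TeV. Two doublets suffice to realize the second case, with no tree-level nucleon scattering. For general couplings, Eq. (29) shows that a heavy mediator implies a direct or indirect detection signal.

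The bounds are tree-level statements within standard freeze-out. Loops shift the position of a blind spot [6] and will correct the rates when $y$ is large. Bound 3 is established only at leading order in electroweak symmetry breaking. Compressed spectra, Dirac DM and scalar mediators are not covered by the mass limits, and for these the dedicated searches discussed in Ref. [1] remain necessary.

## Appendix: Departures from the blind spot

We prove Eq. (24). The quantity $\sqrt R$ is a norm on the set of amplitudes. As in Sec. V E, split each weight into a balanced part and a one-sided remainder.

The balanced part of $\rho$ has a total weight $\tau\le1-Z_S$ and a second moment at most $Z_Sy^2v^2\le(1-\tau)y^2v^2$. Eq. (18) again gives $\tau\le\theta$. The balanced parts therefore obey the bound $\bar R$, except for a small excess in $T_2'$ treated below.

It remains to bound the norm of everything else. We set $m=1$, so that $m_h^2\le0.392$ and $\Delta\le0.0024$.

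*a. Gauge bosons.* The remainder has $\sum\rho|d|=\Delta$, $|d|\ge0.5$ and $D\ge3.04$. The two terms of $X$ in Eq. (10) have opposite signs. Maximizing over $|\mu|\ge1.5$ gives

$$
|X|\le0.56\Delta,\qquad F\le0.66\Delta,\qquad K\le0.28\Delta,\qquad L\le0.34\Delta .
$$

The four terms of Eq. (12) are then at most $3.8\Delta^2$, $5.4\Delta^2$, $0.12\Delta^2$ and $0.5\Delta^2$. The three bosons together give less than $30\Delta^2$.

*b. Fermions.* Higgs exchange into a fermion with $N_c$ colors gives

$$
R_f=\frac{48N_c\,m_f^2(1-m_f^2)^{3/2}}{(4-m_h^2)^2}\,\Delta^2 .
$$

Since $m_f^2(1-m_f^2)^{3/2}\le0.186$, the top quark and all lighter fermions give less than $2.1\Delta^2$.

*c. Higgs bosons.* For $y\le3$ and $M-m\ge100$ GeV,

$$
\frac1{Z_S}\le1+\frac{y^2v^2}{(M-m)^2}\le55.5 .
$$

With Eq. (17), this implies $|\delta|=\Delta/Z_S\le0.26(M-m)$. Eq. (16) then gives $|\langle d\rangle'|\le4.1\Delta$. There are four contributions to $\sqrt{R_h}$.

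- The remainder of the primed weight gives at most $\sqrt3\times4.1\Delta\le7.11\Delta$. Eq. (28) applies because $m|d|\le D$ for $|\mu|\ge1.5$.
- Higgs exchange gives $|\xi'|=3m_h^2\Delta/(4-m_h^2)$, and hence at most $0.57\Delta$.
- Exchange of $\chi$ gives $|\xi'|\le5\Delta^2$ and $\eta'\le2\Delta^2$ by Eq. (13), and hence at most $0.03\Delta$.
- The excess $T_2'-T_2\le\Delta|\delta|$ raises the square root of the $hh$ term of Eq. (23) by at most $0.15\Delta$.

Their sum is below $7.9\Delta$. The total additional norm is therefore less than $(30+2.1+7.9^2)^{1/2}\Delta<10\Delta$, which proves Eq. (24).
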